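\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{Co-c.e.\ spheres and cells via the Borsuk--Ulam theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Iljazovi\'c's theorem that, in a locally
computable metric space, co-c.e.\ spheres are computable, and so are
co-c.e.\ cells whose boundary spheres are co-c.e. A ball meets an
$n$-sphere exactly when the rest of the sphere embeds in $\mathbb{R}^n$.
By the Borsuk--Ulam theorem, this can be certified by a finite set of
points labelled with integer vectors. The result for cells follows by
doubling.
\end{abstract}

\maketitle

\section{Introduction}

A closed set is \emph{co-computably enumerable (co-c.e.)} when an
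algorithm lists rational balls which exhaust its complement. It is
\emph{computable} when, in addition, an algorithm lists the rational balls
which meet it. The implication
\begin{equation}\label{impl}
S\text{ co-c.e.}\ \Rightarrow\ S\text{ computable}
\end{equation}
already fails for some segments in $\mathbb{R}$. Miller \cite{mi}
discovered that in Euclidean space it is true in the following two cases:
\begin{enumerate}[(i)]
\item $S$ is a topological sphere;
\item $S$ is a topological cell with co-c.e.\ boundary sphere.
\end{enumerate}
Iljazovi\'c \cite{zi11} extended both statements to all computable metric
spaces which are locally computable. Here we give a new proof of his
theorem in its full generality.

Several proofs are known. Miller's Euclidean argument uses homology. The
proof in \cite{zi11} approximates the set by arbitrarily fine
$n$-dimensional chains, whose faces have to be kept near the faces of a
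cube. Iljazovi\'c \cite{zi13}, and then Iljazovi\'c and Su\v{s}i\'c
\cite{is}, treat all compact manifolds. They apply a covering theorem for
the cube inside a chart, once for interior points and once for boundary
points, and then combine the local results. Amir and Hoyrup
\cite{ah22,ah23} work in the Hilbert cube, where they search through
computable maps and use the theory of absolute neighborhood retracts.

The proof below needs no charts, faces, homotopies, retractions or spaces
of maps. It rests on one observation: every proper closed subset of an
$n$-sphere embeds in $\mathbb{R}^n$, whereas every continuous map from the
whole sphere to $\mathbb{R}^n$ identifies two points which are far apart.
Cells need no topological argument of their own, since the double of a
cell is a sphere.

Some of the ideas have predecessors. The closest one is Iljazovi\'c's
result on continua which are circularly chainable but not chainable
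\cite{zi09}; for circles, our observation is essentially the idea behind
it. Our labelled covers are a variant of the $n$-chains of \cite{zi11}.
Testing whether $U$ meets $S$ by verifying a property which $S\setminus U$
has and $S$ lacks is the general scheme of \cite{ah22,ah23}. Amir and
Hoyrup also use the Borsuk--Ulam theorem and the distance between
antipodes, to see that self-maps of a sphere close to the identity are
onto, and they replace pairs of spaces by quotients \cite{ah24}. Doubling,
and turning a cover into a map by a partition of unity, are classical. What
we add is the use of maps to $\mathbb{R}^n$ with small fibers as the test,
in the finite form of Proposition~\ref{criterion}, and the reduction of
(ii) to this test.

Section~\ref{top} contains the topological part of the proof. In
Section~\ref{comp} we deduce (i) and (ii), which are
Theorems~\ref{sphere} and~\ref{cell}.

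\section{Preliminaries}

A \textbf{computable metric space} $(X,d,\alpha)$ is a metric space $(X,d)$
with a dense sequence $\alpha=(\alpha_p)$ such that the real number
$d(\alpha_p,\alpha_q)$ is computable uniformly in $p$ and $q$. The points
$\alpha_p$ are called \textbf{rational points}. A \textbf{rational ball} is
an open ball $B(\alpha_p,r)$ with rational radius $r>0$. In algorithms,
these objects are represented by $p$ and by $(p,r)$ respectively.

A closed set $S\subseteq X$ is \textbf{c.e.}\ if the rational balls which
meet $S$ form a c.e.\ set. It is \textbf{co-c.e.}\ if $X\setminus S$ is the
union of a computable sequence of rational balls, and \textbf{computable}
if it is both c.e.\ and co-c.e. A compact set is \textbf{semicomputable} if
the finite lists of rational balls which cover it form a c.e.\ set. The
space is \textbf{locally computable} if every compact set lies in a compact
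set which is c.e.\ and semicomputable.

Local computability enters only through the following known fact
\cite[Section~3]{zi13}.

\begin{lem}\label{semi}
In a locally computable space, every compact co-c.e.\ set $S$ is
semicomputable.
\end{lem}

\begin{proof}
Take a semicomputable compact set $K\supseteq S$ and a computable sequence
of rational balls $I_0,I_1,\dots$ with union $X\setminus S$. Let $U$ be a
finite union of rational balls. As $K$ is compact, $S\subseteq U$ holds if
and only if $K\subseteq U\cup I_0\cup\dots\cup I_k$ for some $k$. The
latter condition is c.e.
\end{proof}

Let $S^n\subseteq\mathbb{R}^{n+1}$ be the unit sphere and
$B^n\subseteq\mathbb{R}^n$ the closed unit ball. An \textbf{$n$-sphere},
$n\geq0$, is a homeomorphic image of $S^n$. An \textbf{$n$-cell}, $n\geq1$,
is the image of $B^n$ under a homeomorphism $f$, and its \textbf{boundary
sphere} is $f(S^{n-1})$. The one substantial result that we quote is the
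Borsuk--Ulam theorem (\cite{bo}; see also \cite[Theorem~2.1.1]{ma}).

\begin{thm}\label{BU}
Let $n\geq0$. For every continuous map $g:S^n\to\mathbb{R}^n$ there is
$u\in S^n$ such that $g(u)=g(-u)$. \qed
\end{thm}

\section{Grids and spheres}\label{top}

Fix a computable metric space $(X,d,\alpha)$ and an integer $n\geq0$. We
write $\|\cdot\|$ for the maximum norm on $\mathbb{R}^n$.

Consider first a circle with a gap in it. We can cover it by small balls
and number them along the remaining arc, so that overlapping balls get
equal or consecutive numbers and balls with close numbers are close to each
other. For the whole circle this is impossible. The following definition
carries this over to dimension $n$.

Let $\delta>0$. A \textbf{$\delta$-grid} consists of a rational number $r$
with $0<r<\delta$, finitely many rational points $a_1,\dots,a_m$
($m\geq0$), and labels $v_1,\dots,v_m\in\mathbb{Z}^n$, such that for all
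$i$ and $j$
\begin{align}
\|v_i-v_j\|\geq2\ &\Rightarrow\ d(a_i,a_j)>2r,\label{G1}\\
\|v_i-v_j\|\leq2\ &\Rightarrow\ d(a_i,a_j)<\delta.\label{G2}
\end{align}
The grid \textbf{covers} a set $C$ if
$C\subseteq B(a_1,r)\cup\dots\cup B(a_m,r)$.

\begin{lem}\label{yes}
Let $C\subseteq X$ be compact and suppose there is a continuous injection
$h:C\to\mathbb{R}^n$. Then for every $\delta>0$ some $\delta$-grid covers
$C$.
\end{lem}

\begin{proof}
By compactness, $h$ and its inverse on $h(C)$ are uniformly continuous. So,
after multiplying $h$ by a large constant, we have for all $x,y\in C$
\[
\|h(x)-h(y)\|<3\ \Rightarrow\ d(x,y)<\delta/2,
\]
and we can then choose a rational $r$ with $0<r<\delta/4$ such that
\[
d(x,y)<4r\ \Rightarrow\ \|h(x)-h(y)\|<1.
\]
Cover $C$ by rational balls $B(a_1,r),\dots,B(a_m,r)$, each of which meets
$C$. Pick $x_i\in C\cap B(a_i,r)$, and obtain $v_i$ by rounding down the
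coordinates of $h(x_i)$. Then $\|v_i-v_j\|$ differs from
$\|h(x_i)-h(x_j)\|$ by less than $1$, and $d(a_i,a_j)$ differs from
$d(x_i,x_j)$ by less than $2r$.

If $\|v_i-v_j\|\geq2$, then $\|h(x_i)-h(x_j)\|>1$, so $d(x_i,x_j)\geq4r$
and $d(a_i,a_j)>2r$. If $\|v_i-v_j\|\leq2$, then $\|h(x_i)-h(x_j)\|<3$, so
$d(x_i,x_j)<\delta/2$ and $d(a_i,a_j)<\delta/2+2r<\delta$.
\end{proof}

\begin{lem}\label{no}
Let $f:S^n\to X$ be continuous and suppose $d(f(u),f(-u))\geq3\delta>0$ for
all $u\in S^n$. Then no $\delta$-grid covers $f(S^n)$.
\end{lem}

\begin{proof}
Suppose that one does. On the union of its balls, interpolate the labels by
the continuous map
\[
g(x)=\frac{\sum_j w_j(x)\,v_j}{\sum_j w_j(x)},
\qquad\text{where } w_j(x)=\max\{0,\,r-d(x,a_j)\}.
\]
If $x\in B(a_i,r)$ and $w_j(x)>0$, then $d(a_i,a_j)<2r$. By \eqref{G1} the
integer $\|v_i-v_j\|$ is then at most $1$. Averaging over $j$ gives
\[
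\|g(x)-v_i\|\leq1\quad\text{for all }x\in B(a_i,r).
\]
Theorem~\ref{BU}, applied to $g\circ f$, yields points $x=f(u)$ and
$y=f(-u)$ with $g(x)=g(y)$. Choose $i$ and $j$ with $x\in B(a_i,r)$ and
$y\in B(a_j,r)$. Then $\|v_i-v_j\|\leq2$, so \eqref{G2} gives
$d(x,y)<\delta+2r<3\delta$, a contradiction.
\end{proof}

\begin{prop}\label{criterion}
For every $n$-sphere $S\subseteq X$ there is a rational $\delta>0$ such
that, for all open sets $U\subseteq X$,
\[
U\cap S\neq\emptyset\quad\Longleftrightarrow\quad
\text{some $\delta$-grid covers }S\setminus U.
\]
\end{prop}

\begin{proof}
Let $f:S^n\to S$ be a homeomorphism. The function $u\mapsto d(f(u),f(-u))$
is continuous and positive on $S^n$, so it is bounded below by $3\delta$
for some rational $\delta>0$. If $U$ misses $S$, then $S\setminus U=S$ and
Lemma~\ref{no} applies. If $U$ contains a point $x\in S$, then the compact
set $S\setminus U$ lies in $S\setminus\{x\}$. The latter is homeomorphic to
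$\mathbb{R}^n$ by stereographic projection, so Lemma~\ref{yes} applies.
\end{proof}

\section{Computability of spheres and cells}\label{comp}

\begin{prop}\label{ce}
In any computable metric space, every semicomputable $n$-sphere $S$ is c.e.
\end{prop}

\begin{proof}
Fix $\delta$ as in Proposition~\ref{criterion}. A rational ball $I$ meets
$S$ if and only if there is a $\delta$-grid such that
\[
S\subseteq I\cup B(a_1,r)\cup\dots\cup B(a_m,r).
\]
This inclusion is a c.e.\ condition because $S$ is semicomputable. Being a
$\delta$-grid is also a c.e.\ condition: the hypotheses of \eqref{G1} and
\eqref{G2} are decidable, and their conclusions are strict inequalities
between uniformly computable reals. Hence the rational balls which meet $S$
can be enumerated.
\end{proof}

\begin{thm}\label{sphere}
Every co-c.e.\ sphere in a locally computable computable metric space is
computable.
\end{thm}

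\begin{proof}
It is semicomputable by Lemma~\ref{semi}, hence c.e.\ by
Proposition~\ref{ce}.
\end{proof}

\begin{thm}\label{cell}
Let $E$ be an $n$-cell with boundary sphere $S$ in a locally computable
computable metric space $(X,d,\alpha)$. If $E$ and $S$ are co-c.e., then
$E$ is computable.
\end{thm}

\begin{proof}
Make $X\times[0,1]$ a computable metric space by giving it the maximum
metric and the rational points $(\alpha_p,t)$, $t\in\mathbb{Q}\cap[0,1]$.
In this space consider the double of $E$,
\[
D=(E\times\{0,1\})\cup(S\times[0,1]).
\]
It is homeomorphic to the boundary of the cylinder
$B^n\times[0,1]\subseteq\mathbb{R}^{n+1}$, so it is an $n$-sphere.

We check that $D$ is semicomputable. Its slice $D_t$ at height $t$ is $E$
for $t\in\{0,1\}$ and $S$ otherwise, and both sets are semicomputable by
Lemma~\ref{semi}. A rational ball in $X\times[0,1]$ has the form
$I\times T$, where $I$ is a rational ball in $X$ and $T\subseteq[0,1]$ is
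an interval with rational endpoints. The balls
$I_1\times T_1,\dots,I_m\times T_m$ cover $D$ if and only if
\[
D_t\subseteq\bigcup\{I_k\mid t\in T_k\}\quad\text{for all }t\in[0,1].
\]
Mark $0$, $1$ and the endpoints of all the $T_k$. Strictly between two
consecutive marks, neither side of the inclusion depends on $t$. So it is
enough to test the marks and the midpoints between them, and this is a
finite conjunction of c.e.\ conditions computed from the list of balls.

By Proposition~\ref{ce}, $D$ is c.e. Since
$E\times\{0\}\subseteq D\subseteq E\times[0,1]$, the ball $B(\alpha_p,r)$
meets $E$ exactly when the ball $B((\alpha_p,0),r)$ meets $D$. Thus $E$ is
c.e., and therefore computable.
\end{proof}

\section{Conclusion}

Both theorems come from a single search, carried out at a fixed scale
$\delta$. Apart from the enumerations of covers and the dimension, the
algorithm needs only this one rational number. Some such extra information
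is unavoidable, because there is a uniformly semicomputable sequence of
circles in the plane which is not uniformly computable
\cite[Example~7]{zi09}.

The proof uses the Borsuk--Ulam theorem where \cite{zi11} uses a form of
Brouwer's fixed point theorem. It also uses the fact that a punctured
sphere is a Euclidean space, so it does not replace the local arguments of
\cite{zi13,is} for arbitrary compact manifolds.

\end{document}
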